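\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cM{\mathcal M}
\def\cY{\mathcal Y}
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bB{\mathbb B}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\so{\mathfrak{so}}
\def\Sym{\operatorname{Sym}}

\begin{document}

\title{The number of Appell directions of orthogonal bases for generalized Cauchy-Riemann systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gelfand-Tsetlin basis of spherical monogenics in dimension 3 is orthogonal and has the Appell
property with respect to three variables. For every generalized Cauchy-Riemann system of Stein and
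Weiss, in every dimension $m\geq3$, we find the largest number of directions in which an orthogonal
basis of homogeneous solutions can have this property. It equals $m$ for $m=3,4$. For $m\geq5$ it is
2 or 1, according to an explicit condition on the highest weight. We list all optimal bases for every
system in dimensions 3 and 4, and for the Dirac equation in every dimension. For $m\geq5$, no
homogeneous basis, orthogonal or not, has the Appell property with respect to all variables.
\end{abstract}

\section{Introduction}

This paper determines how many derivatives can act on an orthogonal basis of spherical monogenics, or
of their higher spin analogues, as simply as $d/dz$ acts on the powers $z^k$. A basis has the Appell
property with respect to a derivative if this derivative takes each basis element to a multiple of a
basis element. Orthogonal expansions can then be differentiated by shifting indices.

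An orthogonal Appell basis of quaternion valued monogenic polynomials in $\bR^3$ was found by S.~Bock
and K.~G\"urlebeck \cite{BG}; see \cite{Bock} for dimension 4. Together with R.~L\'avi\v cka and
V.~Sou\v cek, they identified it in \cite{BGLS} with a Gelfand-Tsetlin (GT) basis. They showed that its
spinor valued version has the Appell property with respect to each of $z=x_1+ix_2$, $\bar z$ and $x_3$,
and they proved uniqueness among bases consisting of weight vectors.

Later, L\'avi\v cka \cite{Lav} proved that the GT bases of spherical harmonics and monogenics have the
Appell property with respect to the last variable in any dimension, and he treated Hodge-de Rham systems
in \cite{LavH}. For Hermitian monogenics, F.~Brackx, H.~De Schepper, L\'avi\v cka and Sou\v cek
\cite{BDLS1,BDLS2} obtained the property for the last pair $z_n,\bar z_n$ of variables, and for all
variables in complex dimension 2. Orthogonal bases of spherical monogenics adapted to
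$Spin(2)\times Spin(m-2)$ are constructed in \cite[pp.~254-264]{DSS} and \cite{LSV}. All these results
concern particular bases built from a chain of subgroups. They leave open whether some other basis does
better, and we know of no earlier upper bound.

We settle this question for all generalized Cauchy-Riemann systems of E.~M.~Stein and G.~Weiss
\cite{SW}. There is one such system for each highest weight $\la=(\la_1,\ldots,\la_n)$ of $Spin(m)$,
$n=[m/2]$. The Dirac equation, the Riesz and Hodge-de Rham systems and the massless field equations of
\cite{LSW} are examples. Let $A(m,\la)$ be the largest number of complex directions in which an
orthogonal basis of homogeneous solutions has the Appell property. No symmetry of the basis is assumed.
Our main result, Theorem \ref{main}, is that
\begin{equation}\label{answer}
A(m,\la)=\begin{cases}
m,& m=3,4;\\
2,& m\geq5\text{ and \eqref{cond} holds};\\
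1,& m\geq5\text{ and \eqref{cond} fails},
\end{cases}
\end{equation}
where the condition is
\begin{equation}\label{cond}
\la_2=|\la_n|\ \text{ if $m$ is even},\qquad \la_2\leq\tfrac12\ \text{ if $m$ is odd}.
\end{equation}
Thus, for $m\geq5$, the single variable of \cite{Lav} can be improved to two variables but not to three.
For the Hodge-de Rham system on $s$-forms with $2\leq s<m/2$, one variable is optimal. We also remove
the weight vector hypothesis from uniqueness in dimension 3: any two Appell directions force the GT
basis, for any spin.

Section 2 fixes the notation. In Section 3, we turn the Appell property into a statement about
divisibility of holomorphic functions. Dimensions 3 and 4 are treated in Section 4. Section 5, the core
of the paper, contains the obstructions for $m\geq5$. In Section 6, we construct bases attaining the
bounds and classify them for the Dirac equation. Section 7 gives the corresponding Taylor series. The
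constructions use known ideas, credited where they appear. What is new are the obstructions, the
uniqueness theorems and the resulting formula \eqref{answer}.

\section{Preliminaries}

Let $m\geq3$, $n=[m/2]$ and $G=Spin(m)$. For $a,b\in\bC^m$, put $a\cdot b=\sum a_jb_j$ and
$(a,b)=\bar a\cdot b$. All inner products are antilinear in the first argument. A vector $a$ is isotropic
if $a\cdot a=0$. The group $G$ is transitive on isotropic unit vectors. The complex Lie algebra
$\so(m)$ is spanned by the maps
$$a\wedge b:\ c\mapsto(b\cdot c)\,a-(a\cdot c)\,b.$$
We have $[X,a\wedge b]=Xa\wedge b+a\wedge Xb$ and, in any unitary $G$-module,
$(a\wedge b)^*=\bar b\wedge\bar a$.

\paragraph{Irreducible modules}
Let $V=V(\la)$ be the irreducible unitary $G$-module with highest weight $\la=\sum\la_j\ep_j$. As an
$\so(m-1)$-module, it is the multiplicity free sum of the modules $V(\mu)$ with
$\mu_j-\la_1\in\mathbb Z$ and
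\begin{equation}\label{branch}
\begin{array}{ll}
\la_1\geq\mu_1\geq\la_2\geq\cdots\geq\mu_{n-1}\geq|\la_n|,& m=2n;\\
\la_1\geq\mu_1\geq\la_2\geq\cdots\geq\la_n\geq|\mu_n|,& m=2n+1,
\end{array}
\end{equation}
see \cite{Mol}. Iterating this rule gives the GT basis.

The Casimir operator $C=-\sum_{i<j}(e_i\wedge e_j)^2$ acts on $V(\la)$ as
$c(\la)=\sum\la_j(\la_j+m-2j)$. In $V(\la)\otimes V(\mu)$, its eigenspace for $c(\la+\mu)$ is the Cartan
component $V(\la+\mu)$. On $\bC^m\otimes V$, the operator $\Omega=\frac12(C-c(\ep_1)-c(\la))$ is given by
\begin{equation}\label{Omega}
\Omega(a\otimes u)=\sum_je_j\otimes(a\wedge e_j)u.
\end{equation}
The irreducible components of $\bC^m\otimes V$ are those $V(\la+\ep_j)$ and $V(\la-\ep_j)$ whose weights
are dominant and, if $m$ is odd and $\la_n>0$, also $V(\la)$, see \cite{Feg}. The eigenvalues of
$\Omega$ on them are, respectively,
\begin{equation}\label{weights}
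\la_j+1-j,\qquad -\la_j+j+1-m,\qquad (1-m)/2.
\end{equation}

\paragraph{Generalized Cauchy-Riemann systems}
For a $V$-valued function $F$ on $\bR^m$, put $\nabla F=\sum e_j\otimes\pa F/\pa x_j$. Let $\cM_k$ be the
space of $k$-homogeneous polynomial solutions of
\begin{equation}\label{GCR}
\Omega\nabla F=\la_1\nabla F,\qquad\Delta F=0,
\end{equation}
with the action $(gF)(x)=gF(g^{-1}x)$ of $G$. The first equation says that $\nabla F$ takes values in the
Cartan component. This is the system of \cite{SW}. For $\la\neq0$ it implies the second equation, and for
$\la=0$ we get spherical harmonics. On a basic spinor representation $S$, the element $e_i\wedge e_j$
$(i\neq j)$ acts as $-e_ie_j/2$, where $e_j^2=-1$. Then \eqref{GCR} is the Dirac equation and $\cM_k$ is
the space $\cM_k(\bR^m,S)$ of spherical monogenics.

Let $\zeta_0\in\bC^m$ and $u_0\in V$ be highest weight vectors of length one. The next fact is standard.

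\begin{lem}\label{irred}
The module $\cM_k$ is irreducible, with highest weight $\la+k\ep_1$ and highest weight vector
$p_k=(x\cdot\zeta_0)^ku_0/k!$.
\end{lem}

\begin{proof}
Clearly $p_k\in\cM_k$. For $F\in\cM_k$, we have
$$CF=(k(k+m-2)+c(\la))F+2\sum_jx_j(\Omega\nabla F)_j=c(\la+k\ep_1)F.$$
So $\cM_k$ is the Cartan component of the module $V(k\ep_1)\otimes V$ of $V$-valued spherical harmonics.
\end{proof}

We equip $\cM=\bigoplus_k\cM_k$ with the Fischer inner product
$$\Bigl(\sum u_\alpha x^\alpha,\sum u'_\alpha x^\alpha\Bigr)=\sum\alpha!\,(u_\alpha,u'_\alpha).$$
On each $\cM_k$ it is proportional to the $L_2$-inner product over the unit ball $\bB_m$, and different
spaces $\cM_k$ are orthogonal for both. For $v\in\bC^m$, put $\pa_v=\sum v_j\,\pa/\pa x_j$.

\begin{Def}
A \emph{homogeneous basis} of $\cM$ is a union $\cB$ of bases $\cB_k$ of the spaces $\cM_k$, $k\geq0$.
Orthogonal bases are always assumed to be homogeneous. A non-zero vector $v\in\bC^m$, considered up to a
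multiple, is an \emph{Appell direction} of $\cB$ if, for each $f\in\cB$, the derivative $\pa_vf$ is a
multiple (possibly zero) of an element of $\cB$. We denote by $A(m,\la)$ the largest number of Appell
directions of an orthogonal basis. Two bases are \emph{equivalent} if they differ by the action of an
element of $G$ and by rescaling of their elements.
\end{Def}

Note that $\pa_v$ is allowed to send several basis elements to multiples of the same one.

\section{The division method}

Let $T_v:\cM_k\to\cM_{k+1}$ be the adjoint of $\pa_v$. We first pass to a model in which $T_v$ is a
multiplication. For $F\in\cM_k$ and $g$ in the complexification $G_\bC$ of $G$, put
$$\hat F(g)=(F,gp_k),\qquad\ell_v(g)=v\cdot g\zeta_0.$$
The Borel subgroup $B\subset G_\bC$ acts on $p_k$ by a character $\chi_k$. By the Borel-Weil theorem
\cite{Sep}, the map $F\mapsto\hat F$ is an antilinear bijection of $\cM_k$ onto the space $\cA_k$ of all
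holomorphic functions $\varphi$ on $G_\bC$ such that $\varphi(gb)=\chi_k(b)\varphi(g)$ for $b\in B$. The
identity $\pa_v(gp_{k+1})=\ell_v(g)\,gp_k$ and the Schur orthogonality relations give
\begin{equation}\label{model}
\widehat{T_vF}=\ell_v\hat F,\qquad\int_G\hat F\,\overline{\hat F'}\,dg=\frac{\|p_k\|^2}{\dim\cM_k}\,(F,F').
\end{equation}
In particular, the operators $T_v$ commute and are injective.

\begin{lem}\label{division}
Let $k\geq1$ and $\varphi\in\cA_k$.

\smallskip\noindent
(a) For $v\neq0$, we have $\varphi\in\ell_v\cA_{k-1}$ if and only if $\int_G|\varphi/\ell_v|^2dg<\infty$.

\smallskip\noindent
(b) Let $m\geq5$ and let $v,w$ be linearly independent. If $\ell_v\varphi\in\ell_w\cA_k$, then
$\varphi\in\ell_w\cA_{k-1}$.
\end{lem}

\begin{proof}
We use the two Riemann extension theorems: a holomorphic function extends across an analytic set of
codimension at least 2, and across a hypersurface if it is locally square integrable.

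(a) The quotient $\varphi/\ell_v$ transforms by $\chi_{k-1}$. It is thus a section of a line bundle over
the compact manifold $G_\bC/B$, holomorphic outside a hypersurface. Since $G$ is transitive on
$G_\bC/B$, the integral is its squared $L_2$-norm for a smooth Hermitian metric and a smooth volume form.
It is finite if and only if the section is holomorphic everywhere.

(b) Let $\ell_v\varphi=\ell_w\psi$. Then $\varphi/\ell_w=\psi/\ell_v$ is holomorphic outside the set
$Z=\{\ell_v=\ell_w=0\}$. The map $g\mapsto g\zeta_0$ is a submersion of $G_\bC$ onto the cone of non-zero
isotropic vectors, which has dimension $m-1$. The subspace $\{v\cdot\zeta=w\cdot\zeta=0\}$ has dimension
$m-2>m/2$. Hence it is not totally isotropic, and it meets the cone in dimension $m-3$. So $Z$ has
codimension 2 and $\varphi/\ell_w\in\cA_{k-1}$.
\end{proof}

Now we show that, for an orthogonal basis, the Appell property passes from $\pa_v$ to its adjoint.

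\begin{prop}\label{adjoint}
Let $v$ be an Appell direction of an orthogonal basis $\cB$, and let $f\in\cB$. Then:

\smallskip\noindent
(a) $T_vf$ is a non-zero multiple of an element of $\cB$;

\smallskip\noindent
(b) either $\pa_vf=0$, or $f$ is a multiple of $T_vf'$ for some $f'\in\cB$; moreover, $\ker\pa_v$ is
spanned by elements of $\cB$;

\smallskip\noindent
(c) $f$ is an eigenvector of $\pa_vT_v$.
\end{prop}

\begin{proof}
Assume $|v|=1$, so that $|\ell_v|\leq1$ on $G$. Fix $j\geq0$. For $h\in\cB$, the number
$(h,T_v^jf)=(\pa_v^jh,f)$ is non-zero for at most one $f\in\cB$. Hence the expansions of the polynomials
$T_v^jf$, $f\in\cB$, involve pairwise disjoint sets of basis elements. In particular, these polynomials
are mutually orthogonal. For $j=1$ this is (c).

By \eqref{model}, the functions $\hat f$, $f\in\cB_k$, are therefore orthogonal for every weight
$|\ell_v|^{2j}$, and so for every weight $(1-|\ell_v|^2)^j$. The latter weights are non-negative, with
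sum $|\ell_v|^{-2}$ almost everywhere. For $F=\sum c_ff\in\cM_k$, monotone convergence yields
$$\int_G|\hat F/\ell_v|^2dg=\sum_{c_f\neq0}|c_f|^2\int_G|\hat f/\ell_v|^2dg.$$
By Lemma \ref{division}(a), the space $T_v\cM_{k-1}$ is thus spanned by a subset of $\cB_k$. This subset
has $\dim\cM_{k-1}$ elements, since $T_v$ is injective. The expansions of the polynomials $T_vf$,
$f\in\cB_{k-1}$, use $\dim\cM_{k-1}$ disjoint non-empty parts of it. Each part is then a single element,
which proves (a). The remaining basis elements span the orthogonal complement of the range of $T_v$,
that is, $\ker\pa_v$. This proves (b).
\end{proof}

\begin{prop}\label{products}
Let $\cB$ be an orthogonal basis. Any two non-proportional products of the same number of functions
$\ell_v$, taken for Appell directions $v$ of $\cB$, are orthogonal in $L_2(G)$. If $v,w$ are different
Appell directions, then $(v,w)=0$ and at least one of them is isotropic. In particular, $A(m,\la)\leq m$.
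\end{prop}

\begin{proof}
Let $\pi,\pi'$ be two such products and normalize $\cB_0$. For $f\in\cB_0$, Proposition \ref{adjoint}(a)
shows that $\pi\hat f$ and $\pi'\hat f$ correspond to multiples of two different basis elements. Thus
$\int_G\pi\overline{\pi'}|\hat f|^2dg=0$. Summing over $f$ and using
$\sum|\hat f(g)|^2=\|gu_0\|^2=1$, we get the first claim.

By \eqref{model} with $\la=0$, two scalar spherical harmonics $h,h'$ of the same degree are Fischer
orthogonal if and only if $h(g\zeta_0)$ and $h'(g\zeta_0)$ are orthogonal in $L_2(G)$. The functions
$\ell_v$ and $\ell_v^2$ come from the harmonics $v\cdot x$ and $(v\cdot x)^2-(v\cdot v)|x|^2/m$. So the
relations $\ell_v\perp\ell_w$ and $\ell_v^2\perp\ell_w^2$ read
$$(v,w)=0,\qquad 2(v,w)^2-\frac2m\,\overline{(v\cdot v)}\,(w\cdot w)=0,$$
and the remaining claims follow.
\end{proof}

\section{The Appell bases in dimensions 3 and 4}

In these dimensions the bound $A(m,\la)\leq m$ is attained. The bases are read off from plane waves, a
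classical device going back to Whittaker \cite{Whi} and, for higher spin, to Penrose \cite{Pen}. Our
main point is their uniqueness.

\paragraph{The dimension $m=3$}
For $\xi\in\bC^2$ and $z=x_1+ix_2$, define an isotropic vector $\zeta(\xi)$ by
$$x\cdot\zeta(\xi)=\bar z\,\xi_1^2-2x_3\,\xi_1\xi_2-z\,\xi_2^2.$$
We identify $G$ with $SU(2)$ so that $\xi\mapsto\zeta(\xi)$ is equivariant. Then $V=\Sym^p\bC^2$ for some
$p\geq0$. Define $V$-valued polynomials $f_{a,b}$ by
\begin{equation}\label{gen3}
e^{x\cdot\zeta(\xi)}\,\xi^{\otimes p}=\sum_{a,b}f_{a,b}(x)\,\xi_1^a\xi_2^b.
\end{equation}
Coefficients of monomials which do not occur are understood to be zero.

\begin{thm}\label{dim3}
The polynomials $f_{a,b}$ with $a,b\geq0$ and $a+b=2k+p$ form a GT basis of $\cM_k$, and
$$\pa_{\bar z}f_{a,b}=f_{a-2,b},\qquad\pa_{x_3}f_{a,b}=-2f_{a-1,b-1},\qquad\pa_zf_{a,b}=-f_{a,b-2}.$$
Every orthogonal basis of $\cM$ with an isotropic Appell direction is equivalent to this one. In
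particular, so is every orthogonal basis with two Appell directions.
\end{thm}

\begin{proof}
For $\xi\neq0$, the part of \eqref{gen3} of degree $k$ in $x$ runs, up to multiples, through the orbit
$Gp_k$. Hence its $2k+p+1=\dim\cM_k$ coefficients span $\cM_k$. They have different weights for the
diagonal torus, so they form an orthogonal GT basis. The formulae follow by differentiating
\eqref{gen3}.

Pairing with the plane waves \eqref{gen3}, we may regard $\cA_k$ as the space of homogeneous polynomials
of degree $2k+p$ in $\xi$, with $\ell_v=v\cdot\zeta(\xi)$. The $f_{a,b}$ correspond to multiples of the
monomials. By invariance, the norm on $\cA_k$ is a multiple of the Fischer norm in $\xi$. After a
rotation, an isotropic Appell direction gives $\pa_v=\pa_{\bar z}$ and $\ell_v=\xi_1^2$. Up to a factor
depending only on $k$, the operator $\pa_vT_v$ multiplies $\xi_1^a\xi_2^b$ by $(a+1)(a+2)$. Its spectrum
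on $\cM_k$ is simple, so Proposition \ref{adjoint}(c) gives uniqueness. The last claim follows from
Proposition \ref{products}.
\end{proof}

For $p=1$ this is, up to normalization, the basis of \cite{BGLS}.

\paragraph{The dimension $m=4$}
For $\xi,\eta\in\bC^2$, $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$, put
$$x\cdot\zeta(\xi,\eta)=z_1\,\xi_1\eta_1+z_2\,\xi_1\eta_2-\bar z_2\,\xi_2\eta_1+\bar z_1\,\xi_2\eta_2.$$
We identify $G$ with $SU(2)\times SU(2)$ so that $\zeta$ is equivariant. Now
$V=\Sym^p\bC^2\otimes\Sym^q\bC^2$, and we expand
$$e^{x\cdot\zeta(\xi,\eta)}\,\xi^{\otimes p}\otimes\eta^{\otimes q}
=\sum f_{a,b,c,d}(x)\,\xi_1^a\xi_2^b\eta_1^c\eta_2^d.$$

\begin{thm}\label{dim4}
The polynomials $f_{a,b,c,d}$ with $a,b,c,d\geq0$, $a+b=k+p$ and $c+d=k+q$ form an orthogonal basis of
$\cM_k$, and
\begin{align*}
\pa_{z_1}f_{a,b,c,d}&=f_{a-1,b,c-1,d},&\pa_{z_2}f_{a,b,c,d}&=f_{a-1,b,c,d-1},\\
\pa_{\bar z_1}f_{a,b,c,d}&=f_{a,b-1,c,d-1},&\pa_{\bar z_2}f_{a,b,c,d}&=-f_{a,b-1,c-1,d}.
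\end{align*}
Every orthogonal basis of $\cM$ with three Appell directions is equivalent to this one.
\end{thm}

\begin{proof}
The first part is proved as in Theorem \ref{dim3}. In the same way, $\cA_k$ becomes the space of
polynomials of bidegree $(k+p,k+q)$ in $(\xi,\eta)$. The map $v\mapsto\ell_v$ takes $\bC^4$ onto the
bilinear forms and preserves orthogonality. Isotropic vectors correspond to products of two linear
forms.

Let $v,w,w'$ be different Appell directions. By Proposition \ref{products}, they are orthogonal and two
of them, say $v$ and $w$, are isotropic. After a rotation, $\ell_v=\xi_1\eta_1$. Interchanging the roles
of $\xi$ and $\eta$ if necessary, we have $\ell_w=\xi_2\theta$ for a unit linear form $\theta$ in $\eta$.
Write $N_\theta$ for the operator counting the degree in $\theta$ (in unitary coordinates containing
$\theta$). By Proposition \ref{adjoint}(c), the operators
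$$(N_{\xi_1}+1)(N_{\eta_1}+1)\quad\text{and}\quad(N_{\xi_2}+1)(N_\theta+1)$$
commute. Hence $N_{\eta_1}$ and $N_\theta$ commute, and $\theta$ is a multiple of $\eta_1$ or of
$\eta_2$.

In the second case, $\ell_{w'}=\alpha\,\xi_1\eta_2+\beta\,\xi_2\eta_1$. By Proposition \ref{products},
$\ell_{w'}^2$ is orthogonal to $\xi_1\xi_2\eta_1\eta_2$, so $\alpha\beta=0$. In either case, two of the
three forms are monomials with a common factor. By symmetry, let them be $\xi_1\eta_1$ and
$\xi_2\eta_1$. The corresponding operators have the eigenvalues $(a+1)(c+1)$ and $(b+1)(c+1)$ on
$\xi_1^a\xi_2^b\eta_1^c\eta_2^d$. For fixed $k$, their sum determines $c$, and then $a$ is determined
too. So the joint eigenvectors are multiples of monomials, and Proposition \ref{adjoint}(c) finishes the
proof.
\end{proof}

\section{Obstructions in dimensions $m\geq5$}

Throughout this section, $m\geq5$. Both obstructions for orthogonal bases come from the following
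identity, in which the basis no longer appears.

\begin{lem}\label{kernel}
Let $v,w$ be different Appell directions of an orthogonal basis $\cB$. If $k\geq1$, $F\in\cM_k$ and
$\pa_wF=0$, then $\pa_wT_vF=0$.
\end{lem}

\begin{proof}
By Proposition \ref{adjoint}(b), we may take $F\in\cB_k$. Then $T_vF$ is a multiple of a basis element.
If $\pa_wT_vF\neq0$, this element lies in the range of $T_w$. By Lemma \ref{division}(b), so does $F$.
But this range is orthogonal to $\ker\pa_w$, a contradiction.
\end{proof}

Let $P$ be the orthogonal projection of $\bC^m\otimes\cM_k$ onto its Cartan component. The gradient maps
$\cM_{k+1}$ onto this component, and $\nabla^*\nabla=k+1$ by Euler's identity. Hence
$\nabla\nabla^*=(k+1)P$. Since $T_vF=\nabla^*(\bar v\otimes F)$, we get
\begin{equation}\label{TP}
(F',\pa_wT_vF)=(k+1)\,(\bar w\otimes F',P(\bar v\otimes F)),\qquad F,F'\in\cM_k.
\end{equation}

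\paragraph{Plane waves}
We shall apply Lemma \ref{kernel} to plane waves. Let $\zeta$ be an isotropic unit vector and let $E$ be
the orthogonal complement of $\zeta$ and $\bar\zeta$. The self-adjoint element $H=\zeta\wedge\bar\zeta$
has the eigenvalues $1,0,-1$ on $\bC\zeta,E,\bC\bar\zeta$. Its largest eigenvalue on $\cM_k$ is
$k+\la_1$. Denote the corresponding eigenspace by $U_k$. For $\zeta=\zeta_0$, it is generated from $p_k$
by $\so(E)\simeq\so(m-2)$. Therefore, for any $\zeta$,
$$U_k=(x\cdot\zeta)^k\,U_0$$
is an irreducible $\so(E)$-module with highest weight $\la'=(\la_2,\ldots,\la_n)$. Let $\Omega'$ be the
operator \eqref{Omega} for the algebra $\so(E)$, acting on $E\otimes U_k$. Under the identification
$U_k\simeq U_0$, it does not depend on $k$.

\begin{lem}\label{resolvent}
For $\Phi,\Phi'\in E\otimes U_k$, we have
$(\Phi',P\Phi)=(\Phi',(k+\la_1+1-\Omega')^{-1}\Phi)$.
\end{lem}

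\begin{proof}
The eigenvalues of $H$ on $\so(m)$ are $0$ and $\pm1$. The eigenspace for $-1$ consists of the elements
$Y_a=a\wedge\bar\zeta$, $a\in E$. The top eigenspace of $H$ in the Cartan component is
$\zeta\otimes U_k$. By the Poincar\'e-Birkhoff-Witt theorem, the next one, with the eigenvalue $k+\la_1$,
is the range of the map
$$J:E\otimes U_k\to\bC^m\otimes\cM_k,\qquad J(a\otimes F)=Y_a(\zeta\otimes F)=a\otimes F+\zeta\otimes Y_aF.$$
The operator $Y_a^*=\zeta\wedge\bar a$ annihilates $U_k$, and $[Y_a^*,Y_b]=(a,b)H-b\wedge\bar a$. By
\eqref{Omega},
\begin{equation}\label{entries}
(a\otimes F',\Omega'(b\otimes F))=(F',(b\wedge\bar a)F).
\end{equation}
It follows that $J^*J=1+k+\la_1-\Omega'$. This operator is invertible because $J$ is injective. As $P$
commutes with $H$ and $H\Phi=(k+\la_1)\Phi$, the vector $P\Phi$ is the orthogonal projection
$J(J^*J)^{-1}J^*\Phi$ of $\Phi$ onto the range of $J$. It remains to note that $J^*\Phi=\Phi$ and
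$J^*\Phi'=\Phi'$.
\end{proof}

\paragraph{The possible directions}
The first obstruction comes from the trace of $P$ over $U_k$.

\begin{thm}\label{pairs}
Let $m\geq5$ and let $v,w$ be different Appell directions of an orthogonal basis. Then $v$ is isotropic
and $w$ is a multiple of $\bar v$. Hence $A(m,\la)\leq2$ and, after a rotation, the two derivatives are
multiples of $\pa_z$ and $\pa_{\bar z}$, where $z=x_1+ix_2$.
\end{thm}

\begin{proof}
For $a,b\in\bC^m$, let $\tau(a,b)$ be the mean value of $(a\otimes F,P(b\otimes F))$ as $F$ runs through
an orthonormal basis of $U_k$. This Hermitian form is invariant under the stabilizer of $\bC\zeta$ in
$G$. For this subgroup, $\bC\zeta$, $E$ and $\bC\bar\zeta$ are irreducible and inequivalent. Since
$\tau(\zeta,\zeta)=1$, we obtain
\begin{equation}\label{tau}
\tau(a,b)=\alpha_k(a,b)+(1-\alpha_k)(a,\zeta)(\zeta,b)+(\beta_k-\alpha_k)(a,\bar\zeta)(\bar\zeta,b)
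\end{equation}
with numbers $\alpha_k,\beta_k$ independent of $\zeta$.

Lemma \ref{resolvent} gives $\alpha_k=1/k+O(k^{-2})$. The partial trace of $P$ over $\bC^m$ is a scalar
on $\cM_k$ by Schur's lemma. Exactly $m-2$ positive roots are not orthogonal to $\ep_1$, so by Weyl's
formula $\dim\cM_k$ is a polynomial in $k$ of degree $m-2$. Hence
$$1+(m-2)\alpha_k+\beta_k=\sum_j\tau(e_j,e_j)=\frac{\dim\cM_{k+1}}{\dim\cM_k}=1+\frac{m-2}k+O(k^{-2}).$$
Thus $\beta_k=O(k^{-2})$, and we can fix $k\geq1$ with $\alpha_k\neq\beta_k$.

Suppose that $w\cdot\zeta=0$. Then $\pa_w$ annihilates $U_k$, so $\tau(\bar w,\bar v)=0$ by Lemma
\ref{kernel} and \eqref{TP}. The first two terms of \eqref{tau} vanish for $a=\bar w$, $b=\bar v$,
because $(v,w)=0$ by Proposition \ref{products}. Consequently,
$$(\bar w\cdot\zeta)(\bar v\cdot\zeta)=0\quad\text{for all isotropic $\zeta$ in the hyperplane }
W=\{w\cdot\zeta=0\}.$$
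The quadratic form $\zeta\cdot\zeta$ has rank at least $m-2\geq3$ on $W$, so it is irreducible there. By
the Nullstellensatz, it divides one of the two linear forms, which must then vanish on $W$. So $\bar w$
or $\bar v$ is a multiple of $w$. By symmetry, $\bar v$ or $\bar w$ is a multiple of $v$.

If $w$ were not a multiple of $\bar v$, both $v$ and $w$ would be multiples of real vectors. Neither
would be isotropic, contrary to Proposition \ref{products}. So $w$ is a multiple of $\bar v$, and
$(v,w)=0$ says that $v$ is isotropic.
\end{proof}

\paragraph{The possible weights}
The second obstruction uses the operator in Lemma \ref{resolvent} itself and not only its trace.

\begin{thm}\label{necessary}
Let $m\geq5$. If an orthogonal basis has two Appell directions, then $\la$ satisfies \eqref{cond}.
\end{thm}

\begin{proof}
(a) By Theorem \ref{pairs}, the directions are $v$ and $\bar v$ with $v$ isotropic. Choose $\zeta$ so that
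$v,\bar v\in E$. Then $\pa_v$ annihilates $U_k$. Lemmas \ref{kernel} and \ref{resolvent} and the formula
\eqref{TP} give
$$(\bar v\otimes F',(t-\Omega')^{-1}(v\otimes F))=0,\qquad F,F'\in U_0,$$
for $t=k+\la_1+1$ and all $k\geq1$. The left-hand side is rational in $t$, so it vanishes identically.
Its coefficient of $t^{-3}$ at infinity shows that $R(v,v)=0$, where the bilinear map
$R:E\times E\to\operatorname{End}U_0$ is defined by
$$(F',R(a,b)F)=(\bar a\otimes F',(\Omega')^2(b\otimes F)).$$

(b) Put $d=m-2\geq3$. The map $R$ is $Spin(d)$-equivariant, so $R(a,a)=0$ for every isotropic $a\in E$.
Hence $R(a,a)=\gamma\,(a\cdot a)$ for an invariant operator $\gamma$, which is a scalar by Schur's lemma.
On the other hand, for a real orthonormal basis $(e'_j)$ of $E$, we have
$R(a,b)=\sum_j(e'_j\wedge a)(b\wedge e'_j)$ and
$$R(a,b)-R(b,a)=\sum_j[e'_j\wedge a,\,b\wedge e'_j]=(2-d)\,b\wedge a.$$
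Thus $R(a,b)=\gamma\,(a\cdot b)+(1-d/2)\,b\wedge a$. By \eqref{entries}, this means that
$$(\Omega')^2=\gamma+(1-d/2)\,\Omega'.$$
In particular, $\Omega'$ has at most two eigenvalues.

(c) Write $\la'=\mu=(\mu_1,\ldots,\mu_r)$ with $r=[d/2]$, and use \eqref{weights} in dimension $d$. If
$\mu_j>|\mu_{j+1}|$ for some $j<r$, then the weights $\mu+\ep_1$, $\mu+\ep_{j+1}$ and $\mu-\ep_j$ are
dominant. They give three eigenvalues
$$\mu_1>\mu_{j+1}-j>-\mu_j+j+1-d,$$
where the last inequality holds because $d\geq2j+2$. Therefore $\mu_1=|\mu_r|$, which is \eqref{cond} for
even $m$. If $m$ is odd, then $\mu=(s,\ldots,s)$. For $s\geq1$, the components with the weights
$\mu+\ep_1$, $\mu$ and $\mu-\ep_r$ give three eigenvalues $s>-r>-s-r$. So $s\leq1/2$.
\end{proof}

\begin{rem}
A quadratic relation of the kind found in step (b) is familiar from W.~Siegel's classification of free
conformal fields \cite{Sie}.
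\end{rem}

\paragraph{Non-orthogonal bases}
The Appell property with respect to all variables cannot be saved by giving up orthogonality.

\begin{thm}\label{nonorth}
For $m\geq5$, no homogeneous basis of $\cM$ has $m$ linearly independent Appell directions.
\end{thm}

\begin{proof}
Assume that $\cB$ has such directions, and write $\pa^\beta$ for monomials in the corresponding
derivatives. Let $\Delta=\sum_{|\beta|=2}q_\beta\pa^\beta$ and fix $\alpha$ with $q_\alpha\neq0$. For
$f\in\cB_k$, each term in $\sum q_\beta\pa^\beta f=0$ is a multiple of a basis element. So either
$\pa^\alpha f=0$, or
$$\pa^\alpha f=c\,\pa^\beta f\neq0\quad\text{for some }\beta\neq\alpha,\ |\beta|=2,\ c\in\bC.$$
In the latter case, choose $\gamma$ with $|\gamma|=k-2$ and $\pa^\gamma\pa^\alpha f\neq0$. Then
$\pa^\gamma f$ is a multiple of an element of $\cB_2$ satisfying the same relation. Since $\cB_2$ is
finite, only finitely many numbers $c$ occur.

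Thus there are finitely many operators of the form $\pa^\alpha-c\,\pa^\beta$ (with $c=0$ allowed) such
that each $f\in\cB$ is annihilated by one of them. Their product annihilates $\cM$, and in particular all
the spaces $U_k$. So its symbol vanishes on the isotropic cone, and the irreducible form
$\zeta\cdot\zeta$ divides the symbol of one factor. This is impossible, as that symbol is a non-zero
quadratic form of rank at most 4.
\end{proof}

For the Dirac equation, Theorem \ref{nonorth} is sharp. The Cauchy-Kovalevskaya extensions of spinor
valued monomials in $x_1,\ldots,x_{m-1}$ form a basis with the Appell directions $e_1,\ldots,e_{m-1}$.

\section{The optimal bases in dimensions $m\geq5$}

Let $m\geq5$. From now on, $\so(2)$ acts on the variables $x_1,x_2$ and $\so(m-2)$ on $x_3,\ldots,x_m$.
We write $T_z$ and $T_{\bar z}$ for the adjoints of $\pa_z$ and $\pa_{\bar z}$.

\paragraph{Spherical monogenics}
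Let $V=S$ be a basic spinor representation. The spaces $S^\pm=\{u\in S:-ie_1e_2u=\pm u\}$ are basic
spinor representations of $Spin(m-2)$. Put $y=x_3e_3+\cdots+x_me_m$ and
$$h^\nu_{a,b}=\sum_{s=0}^{\min(a,b)}\frac{(-1)^s\,|y|^{2s}\,z^{a-s}\,\bar z^{\,b-s}}{s!\,(\nu)_s\,(a-s)!\,(b-s)!},$$
where $(\nu)_s=\nu(\nu+1)\cdots(\nu+s-1)$, and $h^\nu_{a,b}=0$ if $a<0$ or $b<0$. For
$Y=Y(y)\in\cM_l(\bR^{m-2},S^\pm)$ and $\nu=l+m/2-1$, define
\begin{equation}\label{fab}
f_{a,b}[Y]=\begin{cases}
h^\nu_{a,b}\,Y+\nu^{-1}h^{\nu+1}_{a-1,b}\;ye_1Y&\text{for }S^+,\\[2pt]
h^\nu_{a,b}\,Y+\nu^{-1}h^{\nu+1}_{a,b-1}\;ye_1Y&\text{for }S^-.
\end{cases}
\end{equation}
These polynomials realize the step two branching of \cite{DSS,LSV}, in a normalization suited to
differentiation. For $m=3$ and $l=0$, the same formula gives the basis of \cite{BGLS}.

\begin{thm}\label{dirac}
(a) Let $\cY$ be a union of orthogonal bases of the spaces $\cM_l(\bR^{m-2},S^+)$ and
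$\cM_l(\bR^{m-2},S^-)$, $l\geq0$. Then the polynomials $f_{a,b}[Y]$ with $a,b\geq0$ and $Y\in\cY$ form an
orthogonal basis of $\bigoplus_k\cM_k(\bR^m,S)$, and
$$\pa_zf_{a,b}[Y]=f_{a-1,b}[Y],\qquad\pa_{\bar z}f_{a,b}[Y]=f_{a,b-1}[Y],\qquad f_{0,0}[Y]=Y.$$

\noindent
(b) Every orthogonal basis of spherical monogenics with more than one Appell direction is equivalent to
one of these bases.
\end{thm}

\begin{proof}
(a) The three formulae are immediate from \eqref{fab}. Split the Dirac operator as $\pa'+\pa_y$ with
$\pa'=(e_1+ie_2)\pa_z+(e_1-ie_2)\pa_{\bar z}$. Then $\pa'$ anticommutes with $y$ and $\pa_y$, and
$(\pa')^2=-4D$ for $D=\pa_z\pa_{\bar z}$. The element $e_1\pm ie_2$ acts as $2e_1$ on $S^\pm$ and as zero
on $S^\mp$. Hence, with $\Phi=z^a\bar z^bY/(a!\,b!)$ and $c_s=(-1)^s/(s!\,(\nu)_s)$,
$$f_{a,b}[Y]=\sum_sc_s|y|^{2s}D^s\Bigl(\Phi+\frac{y\,\pa'\Phi}{2(\nu+s)}\Bigr).$$
If $Z$ is monogenic and $l$-homogeneous in $y$, then
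$$\pa_y(|y|^{2s}Z)=2s|y|^{2s-2}yZ,\qquad\pa_y(|y|^{2s}yZ)=-2(\nu+s)|y|^{2s}Z.$$
When we apply $\pa'+\pa_y$ to $f_{a,b}[Y]$, the terms containing $\pa'\Phi$ therefore cancel. The
coefficient of $|y|^{2s}yD^{s+1}\Phi$ is $2c_s/(\nu+s)+2(s+1)c_{s+1}=0$. So $f_{a,b}[Y]\in\cM_k$ with
$k=a+b+l$.

The map $Y\mapsto f_{a,b}[Y]$ is injective and commutes with $\so(m-2)$. On its range, the generator
$-i(e_1e_2/2+x_2\pa_{x_1}-x_1\pa_{x_2})$ of $\so(2)$ has the eigenvalue $b-a\pm1/2$. For fixed $k$, the
$\so(m-2)$-type of the range determines $l$. Since $b-a\equiv k-l\pmod2$, the eigenvalue then determines
$a$, $b$ and the sign. So the ranges are inequivalent irreducible $\so(2)\oplus\so(m-2)$-modules, and
they are mutually orthogonal. By Schur's lemma, each of the maps preserves orthogonality.

By the Cauchy-Kovalevskaya extension \cite[p.~152]{DSS}, monogenic polynomials correspond bijectively to
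their restrictions to a hyperplane. The generating functions of $\dim\cM_k(\bR^m,S)$ and
$\dim\cM_l(\bR^{m-2},S)$ are thus $(1-t)^{1-m}\dim S$ and $(1-t)^{3-m}\dim S$. Their quotient
$(1-t)^{-2}$ counts the pairs $(a,b)$, so the ranges fill $\cM_k$.

\smallskip\noindent
(b) By Theorem \ref{pairs}, we may assume that the basis $\cB$ has the Appell property for $\pa_z$ and
$\pa_{\bar z}$. Let $\cY$ be the set of its elements annihilated by both derivatives. By Proposition
\ref{adjoint}, $\cY$ is an orthogonal basis of $\bigoplus_l\cM_l(\bR^{m-2},S)$ and, up to multiples,
$\cB$ consists of the polynomials $T_z^aT_{\bar z}^bY$, $Y\in\cY$.

Any non-zero $Z\in\cM_l(\bR^{m-2},S^\pm)$ belongs to a basis as in (a). Expanding in that basis, we get
\begin{equation}\label{TZ}
T_z^aT_{\bar z}^bZ=\frac{\|Z\|^2}{\|f_{a,b}[Z]\|^2}\,f_{a,b}[Z].
\end{equation}
So $Z$ is an eigenvector of $\pa_zT_z$ with the eigenvalue $\|Z\|^2/\|f_{1,0}[Z]\|^2$. For $S^-$, we have
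$f_{1,0}[Z]=zZ$ and the eigenvalue is $1/2$. For $S^+$, the polynomial $f_{1,0}[Z]=zZ+\nu^{-1}ye_1Z$ is a
sum of two non-zero orthogonal terms, and the eigenvalue is less than $1/2$. By Proposition
\ref{adjoint}(c), each $Y\in\cY$ thus takes values in $S^+$ or in $S^-$. Now \eqref{TZ} with $Z=Y$
completes the proof.
\end{proof}

\paragraph{General systems}
We can now prove the main result. Its existence part rests on the observation, made in \cite{Lav,BDLS2},
that an invariant derivative respects a multiplicity free branching. Multiplicity free restrictions to
Levi subalgebras are classified in \cite{Ste}; we check the cases we need directly.

\begin{thm}\label{main}
Let $m\geq3$ and let $\la$ be any highest weight of $Spin(m)$. Then $A(3,\la)=3$ and $A(4,\la)=4$. For
$m\geq5$, we have $A(m,\la)=2$ if $\la$ satisfies \eqref{cond}, and $A(m,\la)=1$ otherwise.
\end{thm}

\begin{proof}
For $m=3,4$, combine Proposition \ref{products} with Theorems \ref{dim3} and \ref{dim4}. For $m\geq5$, the
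upper bounds are Theorems \ref{pairs} and \ref{necessary}. It remains to attain them.

\smallskip\noindent
(a) The derivative $\pa_{x_m}$ commutes with $\so(m-1)$, and the branching \eqref{branch} is multiplicity
free. So $\pa_{x_m}$ maps each irreducible piece of $\cM_k$ to zero or isomorphically onto a piece of
$\cM_{k-1}$. An isomorphism takes GT vectors to GT vectors. Hence $A(m,\la)\geq1$.

Similarly, suppose that all $\cM_k$ are multiplicity free under $\so(2)\oplus\so(m-2)$. Choose a GT basis
for $\so(m-2)$ in each irreducible piece. The derivatives $\pa_z$ and $\pa_{\bar z}$ commute with
$\so(m-2)$ and shift the $\so(2)$-weights by constants. By the same argument, this orthogonal basis has two
Appell directions. So it suffices to show that \eqref{cond} implies multiplicity freeness.

\smallskip\noindent
(b) If $m$ is odd and $\la_2=1/2$, then each $\cM_k$ is isomorphic to a module of spherical monogenics.
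This case was settled in the proof of Theorem \ref{dirac}(a).

\smallskip\noindent
(c) In the other cases, put $s=\la_2$, so that $s=0$ for odd $m$. Lowering $\la_1$ only enlarges the family
of modules $V(\la+k\ep_1)$, so we may assume that $\la_1=s$. By \eqref{branch}, the $\so(m-1)$-components
of $\cM_k$ have the highest weights $(s+j,s,\ldots,s)$, $0\leq j\leq k$. Let $\kappa$ be a highest weight
of $\so(m-2)$ occurring in $\cM$, and put $l=\kappa_1-s\geq0$. By \eqref{branch} again, $\kappa$ occurs in
the $j$-th component precisely when $j\geq l$. Its multiplicity in $\cM_k$ is thus $k-l+1$ for $k\geq l$,
and zero otherwise.

Let $F\in\cM_l$ be an $\so(m-2)$-highest weight vector of weight $\kappa$. It is unique up to a multiple,
so it is also an $\so(2)$-weight vector. The polynomials $T_z^aT_{\bar z}^bF$ with $a+b=k-l$ are non-zero
$\so(m-2)$-highest weight vectors of weight $\kappa$ in $\cM_k$. They have $k-l+1$ different
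$\so(2)$-weights, which proves that $\cM_k$ is multiplicity free.
\end{proof}

\section{Orthogonal series expansions}

For the optimal bases of Theorem \ref{dirac}, Fourier coefficients are given by derivatives at the
origin, as they are for the GT bases in \cite{BGLS,Lav}. Denote by $[F]_l$ the $l$-homogeneous part of the
Taylor series of a function $F$ at the origin.

\begin{cor}
Let $m\geq5$ and let $\cY$ be as in Theorem \ref{dirac}(a). Every monogenic function $F\in L_2(\bB_m,S)$ is
the sum of the orthogonal series
$$F=\sum_{Y\in\cY}\ \sum_{a,b\geq0}\mathbf t_{a,b,Y}\,f_{a,b}[Y],\qquad
\mathbf t_{a,b,Y}=\frac{(Y,[\pa_z^a\pa_{\bar z}^bF]_{\deg Y})}{(Y,Y)},$$
where the inner products are the Fischer ones.
\end{cor}

\begin{proof}
As $F$ is harmonic, the orthogonal series $\sum_k[F]_k$ converges to $F$ in $L_2(\bB_m,S)$, and its terms
are monogenic. The operator $\pa_z^a\pa_{\bar z}^b$ maps $f_{a,b}[Y]$ to $Y$. It maps every other basis
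element to zero or to a basis element different from $Y$. This gives the coefficients.
\end{proof}

The derivatives $\pa_z$ and $\pa_{\bar z}$ act on this series by shifting $a$ and $b$. By Theorem
\ref{main}, no orthogonal basis admits a third derivative of this kind.

\end{document}
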